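\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Low-Rank Stern--Gerlach Tomography and Subspace Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reconstruction of the state of a spin $s$ from Stern--Gerlach measurements, that is, from the distributions of its spin components along finitely many directions. It has been known since 1968 that an arbitrary state requires $4s+1$ directions. We ask how many are needed if the state has rank at most $r$.

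We show that $16r+36r\log^+(s/2r)$ suitable directions determine \emph{every} state of rank at most $r$ among \emph{all} states. Since at least $r$ directions are necessary, this settles the question up to a logarithmic factor. A number of directions of the same order, chosen at random, almost surely distinguishes any two states of rank at most $r$. The same bounds hold for photon counting behind a beam splitter or after a displacement.

Such results cannot come from restricted isometry estimates, because every system of so few directions is severely ill-conditioned. Our proof places the directions on logarithmically many scales and counts the zeros of a discrete Wronskian, as is done for subspace designs in coding theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The state of a spin $s\in\{\frac12,1,\frac32,\dots\}$ is a positive semidefinite matrix $\rho$ of trace one on $\C^{N+1}$, where $N=2s$. Let $J=(J_x,J_y,J_z)$ be the spin matrices. For $\mathbf n\in\Sph$ the matrix $\mathbf n\cdot J$ has the simple eigenvalues $m-s$, $0\le m\le N$, with eigenprojections $\Pi_m(\mathbf n)$. A Stern--Gerlach apparatus oriented along $\mathbf n$ samples the probability vector
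\begin{equation}\label{eq:data}
P(\mathbf n,\rho):=\big(\tr(\rho\,\Pi_m(\mathbf n))\big)_{m=0}^{N}.
\end{equation}
The task is to recover $\rho$ from these vectors for as few directions as possible. For a pure state this is a phase retrieval problem, the spin version of Pauli's problem \cite{weigert,amiet}. The same data arise when $N$ photons in two modes are sent through a beam splitter and counted \cite{banchi}.

Newton and Young \cite{newton} showed how to recover an arbitrary state from $4s+1$ directions, and fewer do not suffice; see also \cite{hofmann}. The states one tries to prepare in an experiment, however, typically have low rank. A state of rank $r$ depends on about $2rN$ real parameters and each direction supplies $N$ numbers. One may therefore hope that the rank, rather than the spin, governs the number of directions.

\subsection{Compressed Sensing Does Not Apply}
For many other measurements this hope is justified. Low-rank states can be recovered from few random Pauli observables \cite{gross} and from few generic orthonormal bases \cite{kech}. Results of the first kind rest on concentration estimates, which also give good stability bounds. Results of the second kind rest on a dimension count, in which the measurement varies in a family with more parameters than the state.

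Neither method is available here. A direction has only two parameters, however large $s$ is. Moreover, for \emph{any} $k$ directions there are two orthogonal pure states whose data differ by at most $2e^{-s/k^2}$ (Proposition \ref{prop:lower}). Thus
\begin{quote}
\emph{no method that yields a stability constant polynomial in $s$ can work with fewer than about $\sqrt{s/\log s}$ directions.}
\end{quote}

\subsection{What is the Obstruction to Uniqueness?}
Directions very close to the $z$-axis reveal, roughly speaking, the entries of $\rho$ near the main diagonal. For most states of rank $r$ a band of $r$ diagonals on either side of the main diagonal determines all other entries, which can be computed one after the other \cite{baldwin}. In the same spirit, three directions determine a generic pure state \cite{amiet}.

This propagation stops wherever a minor formed from $r$ consecutive rows and columns vanishes. For a pure state this means a gap in the sequence of amplitudes, as occurs for cat states. For higher rank there need not be any visible gap: it is enough that the range of $\rho$ loses dimension on a window of consecutive coordinates, and the lost vectors may change from one window to the next. To treat all states one must show that such defects cannot be frequent in all the measured bases at once.

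\begin{problem}\label{prob}
How many directions are needed to determine every state of rank at most $r$? In particular, is a number of order $r$ enough, up to logarithmic factors?
\end{problem}

We know of no earlier result that improves on the order $s$ for any fixed $r\ge2$.

\subsection{This Paper}
We answer the second question in Problem \ref{prob} affirmatively. Theorem \ref{thm:main} exhibits
$$
O\big(r\log(2+s/r)\big)
$$
directions which determine every state of rank at most $r$, even if the competing state is allowed to have any rank. There is no exceptional set of states. The directions form small clusters at geometrically decreasing distances from a pole.

Our upper and lower bounds differ by the logarithm, and we do not know whether it can be removed for all $r$.

\subsection{Implications}
\begin{itemize}
\item Uniqueness among all states makes reconstruction a convex problem. The rank never has to be imposed, and the error is linear in the noise (Corollary \ref{cor:noise}).
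\item To distinguish low-rank states from each other, the directions need not be designed. Almost every choice works (Theorem \ref{thm:generic}).
\item Through the Schwinger representation, the results apply verbatim to $N$ photons in two modes. For states of rank $r$ the $2N+1$ beam splitter settings of \cite{banchi} can be replaced by $O(r\log(2+N/r))$ settings.
\item The proof uses only the ladder structure of the generators. It therefore also covers photon counting after a displacement, as used in cavity tomography \cite{shen} (Theorem \ref{thm:photon}).
\end{itemize}

\section{Summary of our Main Result}

\subsection{Main Results of This Paper}
We extend \eqref{eq:data} linearly to all matrices. Let $\|\cdot\|_1$ denote the trace norm of a matrix and the $\ell^1$-norm of a vector. For a state $\rho$ let $\eta_r(\rho)$ be the sum of all but its $r$ largest eigenvalues, so that $\eta_r(\rho)=0$ exactly when $\rk\rho\le r$.

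\begin{definition}\label{def:k}
For integers $r,N\ge1$ let $\kappa=\kappa(r,N)$ be the least positive integer with $4r\,(5/4)^{\kappa-1}>N$, and put
$$
k(r,N):=1+(8r-1)\kappa .
$$
\end{definition}

Since $\kappa\le2+\log^+(N/4r)/\log(5/4)$ and $8/\log(5/4)<36$, we have
\begin{equation}\label{eq:k}
k(r,N)\le 16r+36\,r\log^+\frac{N}{4r}.
\end{equation}
For $N=2s$ this is smaller than $4s+1$ as soon as $s\ge30r$. We have not tried to optimize the constants.

\begin{theorem}\label{thm:main}
Let $r\ge1$ and $k=k(r,2s)$. There is a nonempty open set of tuples $(\mathbf n_1,\dots,\mathbf n_k)\in(\Sph)^k$, for each of which there is a constant $C$ such that all states $\rho,\sigma$ of the spin $s$ satisfy
$$
\|\rho-\sigma\|_1\le C\Big(\max_{1\le \nu\le k}\|P(\mathbf n_\nu,\rho)-P(\mathbf n_\nu,\sigma)\|_1+\eta_r(\rho)\Big).
$$
In particular, these directions determine every state of rank at most $r$ among all states.
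\end{theorem}

The theorem is proved in Section \ref{sec:final}. It has an immediate consequence for noisy data.

\begin{corollary}\label{cor:noise}
With directions as in Theorem \ref{thm:main}, let $\rho$ be a state and suppose that $y_1,\dots,y_k\in\R^{N+1}$ satisfy $\|y_\nu-P(\mathbf n_\nu,\rho)\|_1\le\delta$. If $\sigma$ minimizes the convex function $\max_\nu\|y_\nu-P(\mathbf n_\nu,\sigma)\|_1$ over all states, then
$$
\|\rho-\sigma\|_1\le C\,(2\delta+\eta_r(\rho)).
$$
\end{corollary}
\begin{proof}
Since $\rho$ is a competitor, the minimum is at most $\delta$. Hence the data of $\rho$ and $\sigma$ differ by at most $2\delta$ in each direction, and Theorem \ref{thm:main} applies.
\end{proof}

If both states are known to have low rank, random directions are enough.

\begin{theorem}\label{thm:generic}
Let $k\ge k(2r,2s)$. For all $(\mathbf n_1,\dots,\mathbf n_k)$ outside a closed null subset of $(\Sph)^k$, any two states of rank at most $r$ with the same data $P(\mathbf n_\nu,\cdot)$, $1\le\nu\le k$, are equal.
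\end{theorem}

To state the optical version, let $(e_m)_{m\ge0}$ be the number basis of one bosonic mode, $a$ the annihilation operator and $D(\zeta)=\exp(\zeta a^*-\bar\zeta a)$ the displacement operator. We say that a state has \emph{at most $N$ photons} if it is supported on $\spn\{e_0,\dots,e_N\}$.

\begin{theorem}\label{thm:photon}
There is a set $Z\subset\C$ of at most $k(r,N)$ points such that every state $\rho$ with at most $N$ photons and rank at most $r$ is determined, among all states of the mode, by the probabilities
$$
\big(D(\zeta)\rho D(\zeta)^*\big)_{mm},\qquad \zeta\in Z,\quad 0\le m\le N.
$$
Moreover, almost every choice of $k(2r,N)$ displacements distinguishes any two states with at most $N$ photons and rank at most $r$.
\end{theorem}

The following elementary facts, proved in Appendix \ref{app:lower}, limit what can be achieved.

\begin{proposition}\label{prop:lower}
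Let $\mathbf n_1,\dots,\mathbf n_k\in\Sph$ be arbitrary.
\begin{enumerate}
\item[(i)] If $r\le N+1$ and these directions distinguish all states of rank $r$, then $kN\ge r(2N+2-r)-1$. In particular $k\ge r$.
\item[(ii)] There are orthogonal pure states $\rho_\pm$ with
$$\|P(\mathbf n_\nu,\rho_+)-P(\mathbf n_\nu,\rho_-)\|_1\le2e^{-s/k^2}\qquad\text{for all }\nu.$$
\end{enumerate}
\end{proposition}

By (ii), the constant in Theorem \ref{thm:main} is at least $e^{s/k^2}$ for every choice of directions. Our constant comes from compactness, and we give no upper bound for it.

\subsection{Putting our Results in Perspective}

\subsubsection{Comparison with Unrestricted Measurements}
If the bases may be chosen freely, four of them distinguish all pure states (see \cite{carmeli} and the references there), and $O(r)$ generic bases distinguish all states of rank at most $r$ \cite{kech}. Uniqueness among all states can be achieved with $O(rN)$ freely chosen observables \cite{chen} and, outside a null set of states, with $4r+1$ explicit bases \cite{baldwin}. Theorem \ref{thm:main} shows that restricting the bases to the two-dimensional family produced by rotations costs at most a logarithmic factor in their number. As in \cite{chen}, we deduce uniqueness by showing that every nonzero Hermitian matrix with vanishing data has more than $r$ negative eigenvalues.

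\subsubsection{Connections with Subspace Designs}
A subspace design is a family of linear maps of which only a few can lose much rank on any given low-dimensional space. Guruswami and Kopparty \cite{gk} constructed such families by observing that each loss of rank produces zeros of a folded Wronskian, a polynomial of known degree; see also the related construction for low-rank recovery in \cite{fs}. Lemma \ref{lem:defect} adapts their argument. In our situation the degree of the Wronskian is in general too large for the count to say anything. The main work is to find a scale on which it is small enough.

\subsection{Architecture of the Proof}
Let $H$ be the difference of two states with the same data, one of rank at most $r$. Then $H$ has at most $r$ negative eigenvalues.

Tilt the apparatus by a small angle of order $R$. The entry $H_{ij}$ then enters the data with a weight of order $R^{|j-i|}$. Keeping only the largest of the numbers $H_{ij}R^{j-i}$, $i<j$, we obtain an upper triangular matrix $q$. It inherits two properties from $H$. First, every block of $q$ above the diagonal has rank at most $r$. Second, a cluster of $8r-1$ directions at this angle forces the first $4r-1$ superdiagonals of $e^{S}qe^{-S}$ to vanish, where $S$ is the shift.

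These properties are in tension. The vanishing band forces the column space or the row space of $e^Sqe^{-S}$ to lose rank on many windows. If $q$ is supported on the diagonals $L\le j-i\le L+w$, the Wronskian count limits this loss in terms of $w$, and a comparison gives $w>L/4$.

Finally we vary $R$. The dominant diagonal moves outwards as $R$ increases, like the central index of a power series in Wiman--Valiron theory \cite{hayman}. By the previous step, its index grows by a factor $5/4$ each time $R$ passes a cluster. There are only $N$ diagonals, so logarithmically many clusters lead to a contradiction unless $H=0$.

\subsection{Outline}
Section \ref{sec:defect} contains the Wronskian count. Section \ref{sec:uncertainty} turns it into an uncertainty principle for triangular matrices. In Section \ref{sec:tomography} we carry out the passage to small angles and prove the main results. The lower bounds are in Appendix \ref{app:lower}.

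\subsection{Notation}
\begin{itemize}
\item $\log^+x=\max\{\log x,0\}$, with the natural logarithm, and $x_+=\max\{x,0\}$.
\item For $x,y\in\C^d$ we write $x\cdot y=\sum_cx_cy_c$, without complex conjugation.
\item A sequence on $\Z$ has \emph{width at most $w$} if it is supported in $w+1$ consecutive integers.
\item Finite matrices are indexed by $0,\dots,N$. When convenient they are extended by zero to $\Z\times\Z$.
\item The \emph{$m$-th cut rank} of a finitely supported matrix $q=(q_{ij})_{i,j\in\Z}$ is
$$\rk_mq:=\rk\,(q_{ij})_{i\le m<j}.$$
\end{itemize}

\section{Counting Rank Defects}\label{sec:defect}

Let $x=(x_i)_{i\in\Z}$ be a finitely supported sequence of vectors in $\C^d$, and put
\begin{equation}\label{eq:X}
X_m:=\sum_{i\le m}\frac{x_i}{(m-i)!},\qquad m\in\Z.
\end{equation}
This transformation is triangular with unit diagonal, so
\begin{equation}\label{eq:span}
\spn\{X_i:i\le m\}=\spn\{x_i:i\le m\}.
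\end{equation}
We measure how much of this space is missed by the last $d$ vectors.

\begin{definition}
The \emph{defect} of $x$ at $m\in\Z$ is
$$
\delta_x(m):=\dim\spn\{X_i:i\le m\}-\dim\spn\{X_i:m-d<i\le m\}\ \ge0.
$$
\end{definition}

\begin{lemma}\label{lem:defect}
Suppose that the $d$ coordinate sequences of $x$ are linearly independent and that their span is spanned by sequences of width at most $w$. Then
$$
\sum_{m\in\Z}\delta_x(m)\le dw.
$$
\end{lemma}

\begin{proof}
A change of basis in $\C^d$ does not affect the defects, and a translation only shifts them. We may therefore assume that the $c$-th coordinate sequence $x^c$ has its first and last nonzero terms at $f_c$ and $l_c$, where $0\le f_c\le l_c\le f_c+w$. Then $\delta_x(m)=0$ for $m<0$. Write $\delta_x(m)=\alpha(m)-\beta(m)$ for the two dimensions in the definition.

\emph{Step 1 (The Wronskian).} The polynomials
$$
p_c(u):=\sum_{i\ge0}x^c_i\,u(u-1)\cdots(u-i+1),\qquad1\le c\le d,
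$$
are linearly independent and have degrees $l_c$. They satisfy $p_c(m)=m!\,X^c_m$ for all integers $m\ge0$. Put
$$
W(u):=\det\big(p_c(u-b)\big)_{0\le b<d,\ 1\le c\le d}.
$$
We claim that
\begin{equation}\label{eq:deg}
W\not\equiv0,\qquad \deg W\le\sum_cl_c-\binom d2 .
\end{equation}
Column operations replace the $p_c$ by monic polynomials $\tilde p_c$ of distinct degrees $d_c\le l_c$. Row operations then replace $\tilde p_c(u-b)$ by the $b$-th backward difference of $\tilde p_c$ at $u$. These operations multiply $W$ by a nonzero constant. The $b$-th difference has degree at most $d_c-b$, and its coefficient of $u^{d_c-b}$ is $d_c(d_c-1)\cdots(d_c-b+1)$. The determinant of these coefficients is the Vandermonde determinant of the $d_c$, which is not zero. Thus $\deg W=\sum_cd_c-\binom d2$, and \eqref{eq:deg} follows.

\emph{Step 2 (Its zeros).} The determinant of a polynomial matrix vanishes at a point at least to the order of the corank there. Indeed, after multiplication by a constant invertible matrix, that many columns vanish at the point. Let $m\ge0$ be an integer. At $u=m$, the rows with $b\le m$ are multiples of $X_{m-b}$, and there are $(d-1-m)_+$ other rows. Hence $W$ vanishes at $m$ to order at least
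$$
d-\beta(m)-(d-1-m)_+ .
$$
Summing over $m\ge0$ and using \eqref{eq:deg} and $\sum_{m\ge0}(d-1-m)_+=\binom d2$, we find
\begin{equation}\label{eq:beta}
\sum_{m\ge0}\big(d-\beta(m)\big)\le\sum_cl_c.
\end{equation}

\emph{Step 3 (The trivial zeros).} By \eqref{eq:span}, $\alpha(m)$ is at most the number of $c$ with $f_c\le m$. Therefore $\sum_{m\ge0}(d-\alpha(m))\ge\sum_cf_c$. Subtracting this from \eqref{eq:beta} gives $\sum_m\delta_x(m)\le\sum_c(l_c-f_c)\le dw$.
\end{proof}

\section{An Uncertainty Principle for Matrices of Low Cut Rank}\label{sec:uncertainty}

Let $q=(q_{ij})_{i,j\in\Z}$ be finitely supported and strictly upper triangular. For $z\in\C$ and $m\le n$ define
\begin{equation}\label{eq:flow}
q[z]_{mn}:=\sum_{i\le m,\ j\ge n}q_{ij}\,\frac{z^{m-i}}{(m-i)!}\,\frac{(-z)^{j-n}}{(j-n)!}.
\end{equation}
This is the upper triangular part of $e^{zS}qe^{-zS}$, where $Se_i=e_{i+1}$. Only finitely many of the polynomials \eqref{eq:flow} are nonzero. The measurements will give access to the diagonal of $q[z]$. Its derivatives then give access to the superdiagonals.

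\begin{lemma}\label{lem:jets}
Let $\ell\ge1$. If the $\ell$-th derivative of $z\mapsto q[z]_{mm}$ vanishes at $z=1$ for every $m$, then $q[1]_{m,m+\ell}=0$ for every $m$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:flow} gives $\partial_zq[z]_{mn}=q[z]_{m-1,n}-q[z]_{m,n+1}$. The Laurent polynomials $Q_\ell(z,\xi):=\sum_mq[z]_{m,m+\ell}\,\xi^m$ therefore satisfy $\partial_zQ_\ell=(\xi-1)Q_{\ell+1}$. Hence $\partial_z^\ell Q_0=(\xi-1)^\ell Q_\ell$, which proves the claim.
\end{proof}

The next result is the core of the argument. If the cut ranks are small and $q[1]$ vanishes near the diagonal, then $q$ must be spread over many diagonals.

\begin{proposition}\label{prop:uncertainty}
Let $q\ne0$ be finitely supported in $\{(i,j):L\le j-i\le L'\}$, where $L\ge1$. Suppose that
\begin{enumerate}
\item[(a)] $\rk_mq\le r$ for all $m\in\Z$, and
\item[(b)] $q[1]_{mn}=0$ whenever $1\le n-m\le4r-1$.
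\end{enumerate}
Then $L'\ge4r$ and $L'>\frac54L$.
\end{proposition}

\begin{proof}
By \eqref{eq:flow}, the outermost nonzero diagonal of $q$ is also a diagonal of $q[1]$. So (b) implies $L'\ge4r$. For the second inequality put $w:=L'-L$. We will show that
\begin{equation}\label{eq:local}
\sum_{m=a}^{a+L}\rk_mq\le2w\,(\rk_aq+\rk_{a+L}q)\qquad\text{for every }a\in\Z.
\end{equation}

\emph{Step 1 (Localizing).} Fix $a$. Let $B_{ij}:=q_{ij}$ if $i\le a+L$ and $j>a$, and $B_{ij}:=0$ otherwise. The rows $i\le a$ of $B$ form the block which defines $\rk_aq$. In the rows $a<i\le a+L$, every nonzero entry has $j\ge i+L>a+L$, so these rows belong to the block which defines $\rk_{a+L}q$. Consequently
\begin{equation}\label{eq:d}
d:=\rk B\le\rk_aq+\rk_{a+L}q\le2r.
\end{equation}
For $a\le m\le a+L$ the matrices $q$ and $B$ agree on the block $i\le m<j$. If $d=0$, then \eqref{eq:local} is therefore trivial, and we assume $d\ge1$.

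Write $B_{ij}=x_i\cdot y_j$ with finitely supported sequences $x,y$ in $\C^d$. The coordinate sequences of $x$ form a basis of the column space of $B$, and those of $y$ form a basis of its row space. Every column and every row of $B$ has width at most $w$. Thus Lemma \ref{lem:defect} applies to $x$, and also to the reflected sequence $\tilde y_i:=(-1)^iy_{-i}$.

Define $X$ by \eqref{eq:X} and put
$$
Y_n:=\sum_{j\ge n}\frac{(-1)^{j-n}}{(j-n)!}\,y_j .
$$
Then $(-1)^iY_{-i}$ is the transform \eqref{eq:X} of $\tilde y$.

\emph{Step 2 (The vanishing band creates defects).} Fix $m$ with $a\le m\le a+L$, and consider the following subspaces of $\C^d$:
\begin{align*}
U&:=\spn\{X_i:i\le m\}, & U_0&:=\spn\{X_i:m-d<i\le m\},\\
V&:=\spn\{Y_j:j>m\}, & V_0&:=\spn\{Y_j:m<j\le m+d\}.
\end{align*}
The codimension of $U_0$ in $U$ is $\delta_x(m)$, and that of $V_0$ in $V$ is $\delta_{\tilde y}(-m-1)$. By \eqref{eq:span}, $U$ is spanned by the $x_i$ with $i\le m$, and $V$ by the $y_j$ with $j>m$. The bilinear form $(u,v)\mapsto u\cdot v$ therefore has rank $\rk_mq$ on $U\times V$.

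On the other hand, for $i\le m<j$ the sum defining $q[1]_{ij}$ involves only entries at which $q$ and $B$ agree. Hence $X_i\cdot Y_j=q[1]_{ij}$. If moreover $m-d<i$ and $j\le m+d$, then $1\le j-i\le2d-1\le4r-1$ by \eqref{eq:d}. So by (b) the form vanishes on $U_0\times V_0$. Its rank on $U\times V$ is thus at most the sum of the two codimensions:
$$
\rk_mq\le\delta_x(m)+\delta_{\tilde y}(-m-1).
$$
Summing over $a\le m\le a+L$, we get at most $2dw$ by Lemma \ref{lem:defect}. Together with \eqref{eq:d} this proves \eqref{eq:local}.

\emph{Step 3 (Averaging).} The number $T:=\sum_{m\in\Z}\rk_mq$ is finite and positive. Summing \eqref{eq:local} over $a\in\Z$ gives $(L+1)T\le4wT$. Hence $w>L/4$.
\end{proof}

\section{Stern--Gerlach Tomography}\label{sec:tomography}

\subsection{Ladder Families}
Rotations and displacements have the same behaviour near the identity. We isolate the property that we need.

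\begin{definition}\label{def:ladder}
A family $(K(\zeta))_{\zeta\in\C}$ of matrices of size $N+1$ is a \emph{ladder family} if there are positive numbers $c_0,\dots,c_N$ and smooth functions $\gamma_{mi}:\R\to\R$ such that
\begin{align*}
K_{mi}(\zeta)&=\zeta^{m-i}\,\gamma_{mi}(|\zeta|^2),&\gamma_{mi}(0)&=\frac{c_m}{c_i\,(m-i)!}&&\text{for }i\le m,\\
K_{mi}(\zeta)&=(-\bar\zeta)^{i-m}\,\gamma_{mi}(|\zeta|^2),&\gamma_{mi}(0)&=\frac{c_i}{c_m\,(i-m)!}&&\text{for }i\ge m.
\end{align*}
For a matrix $H$ we then write $P_m(\zeta,H):=(K(\zeta)HK(\zeta)^*)_{mm}$.
\end{definition}

Note that $K(0)$ is the identity. We use two examples.

\emph{Rotations.} Choose the basis with $J_ze_i=(i-s)e_i$ and $J_+e_i=a_ie_{i+1}$, where $J_\pm=J_x\pm\mathrm iJ_y$ and $a_i=\sqrt{(i+1)(N-i)}$. Put
$$
K(\zeta):=\exp(\zeta J_+-\bar\zeta J_-).
$$
A word in $J_+$ and $J_-$ contributes to the entry $(m,i)$ only if the numbers of the two letters differ by $m-i$, and there is exactly one shortest such word. Expanding the exponential therefore shows that $K$ is a ladder family with $c_m=a_0\cdots a_{m-1}$. Since $K(\zeta)$ represents a rotation, we have $K(\zeta)^*J_zK(\zeta)=\mathbf n(\zeta)\cdot J$ for a unit vector $\mathbf n(\zeta)$, which makes the angle $2|\zeta|$ with the $z$-axis when $\zeta$ is small. Consequently
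\begin{equation}\label{eq:spin}
P(\mathbf n(\zeta),H)=\big(P_m(\zeta,H)\big)_{m=0}^N.
\end{equation}

\emph{Displacements.} From $D(\zeta)=e^{-|\zeta|^2/2}e^{\zeta a^*}e^{-\bar\zeta a}$ we obtain
\begin{equation}\label{eq:disp}
D(\zeta)_{mi}=e^{-|\zeta|^2/2}\sum_{l=0}^{\min\{m,i\}}\frac{\sqrt{m!\,i!}}{l!\,(m-l)!\,(i-l)!}\,\zeta^{m-l}(-\bar\zeta)^{i-l}.
\end{equation}
Hence $(D(\zeta)_{mi})_{0\le m,i\le N}$ is a ladder family with $c_m=\sqrt{m!}$.

\subsection{Separating the Scales}
Let $\kappa=\kappa(r,N)$ be as in Definition \ref{def:k}. For $0<\eps<1$ put
$$
R_\nu:=\eps^{2(\kappa-\nu)+1},\qquad1\le\nu\le\kappa,
$$
and
$$
Z_\eps:=\{0\}\cup\Big\{R_\nu(1+u\eps\omega):\ 1\le\nu\le\kappa,\ \ u\in\{0,\dots,4r-1\},\ \ \omega\in\{1,e^{\pi\mathrm i/(4r)}\}\Big\}.
$$
Each of the $\kappa$ clusters consists of $8r-1$ points on two short segments. Thus $Z_\eps$ has at most $k(r,N)$ elements.

\begin{theorem}\label{thm:ladder}
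Let $K$ be a ladder family and $r\ge1$. For all sufficiently small $\eps>0$ the following holds. If $H$ is Hermitian, has at most $r$ negative eigenvalues, and satisfies
$$
P_m(\zeta,H)=0\qquad\text{for all }\zeta\in Z_\eps\text{ and }0\le m\le N,
$$
then $H=0$.
\end{theorem}

\begin{proof}
Suppose not. Then there are a sequence $\eps\to0$ and nonzero matrices $H=H_\eps$ with the stated properties. All limits below are taken along this sequence. Since $0\in Z_\eps$, the diagonal of $H$ vanishes. Hence the numbers
$$
h_\ell:=\max_i|H_{i,i+\ell}|,\qquad1\le\ell\le N,
$$
are not all zero. For $0\le\nu\le\kappa$ let $\tau_\nu\in\{1,\dots,N\}$ be an index $\ell$ which maximizes $h_\ell\,\eps^{2(\kappa-\nu)\ell}$. Passing to a subsequence, we may assume that $\tau_0,\dots,\tau_\kappa$ do not depend on $\eps$. We will prove that
\begin{equation}\label{eq:growth}
\tau_\nu\ge4r\quad\text{and}\quad\tau_\nu>\tfrac54\tau_{\nu-1}\qquad\text{for }1\le\nu\le\kappa.
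\end{equation}
This gives $N\ge\tau_\kappa\ge4r(5/4)^{\kappa-1}$, contrary to the definition of $\kappa$.

Fix $\nu$, and write $R:=R_\nu$ and $M:=\max_\ell h_\ell R^\ell>0$. Then
\begin{equation}\label{eq:bound}
|H_{ij}|\,R^{|j-i|}\le M\qquad\text{for all }i,j,
\end{equation}
with equality for some $i<j$. Along a further subsequence the limits
$$
q_{ij}:=\frac{c_j}{c_i}\,\lim\frac{H_{ij}R^{j-i}}{M},\qquad0\le i<j\le N,
$$
exist and are not all zero. We set all other entries of $q$ equal to zero and check the hypotheses of Proposition \ref{prop:uncertainty}.

\emph{Step 1 (The support of $q$).} The index $\tau_\nu$ maximizes $h_\ell(R/\eps)^\ell$, and $\tau_{\nu-1}$ maximizes $h_\ell(\eps R)^\ell$. Therefore
\begin{align*}
h_\ell R^\ell&\le\eps^{\ell-\tau_\nu}\,h_{\tau_\nu}R^{\tau_\nu}\le\eps M&&\text{for }\ell>\tau_\nu,\\
h_\ell R^\ell&\le\eps^{\tau_{\nu-1}-\ell}\,h_{\tau_{\nu-1}}R^{\tau_{\nu-1}}\le\eps M&&\text{for }\ell<\tau_{\nu-1}.
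\end{align*}
It follows that $q$ is supported in $\tau_{\nu-1}\le j-i\le\tau_\nu$.

\emph{Step 2 (The cut ranks of $q$).} Let $0\le m<N$; the other cut ranks are zero. Let $\Delta$ be the diagonal matrix with entries $R^{|i-m-1/2|}$. The matrix $M^{-1}\Delta H\Delta$ is congruent to $H$, so it has at most $r$ negative eigenvalues. Its entry at $(i,j)$ is $M^{-1}H_{ij}R^e$ with
$$
e=|i-m-\tfrac12|+|j-m-\tfrac12|.
$$
If $i\le m<j$, then $e=j-i$. If $i,j\le m$ or $i,j>m$, then $e\ge|j-i|+1$. By \eqref{eq:bound} and $R\to0$ we obtain
$$
M^{-1}\Delta H\Delta\ \longrightarrow\ \begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad A=\Big(\frac{c_i}{c_j}\,q_{ij}\Big)_{i\le m<j}.
$$
The limit has exactly $\rk A=\rk_mq$ negative eigenvalues. Negative eigenvalues persist under small perturbations, so $\rk_mq\le r$.

\emph{Step 3 (The limit of the data).} Let $0\le m\le N$ and consider the real-valued functions
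$$
F_\eps(z):=\frac{P_m(Rz,H)}{M}=\sum_{i\ne j}\frac{H_{ij}R^{|j-i|}}{M}\cdot\frac{K_{mi}(Rz)\,\overline{K_{mj}(Rz)}}{R^{|j-i|}},\qquad z\in\C.
$$
The first factor in each term converges. By Definition \ref{def:ladder}, the functions $R^{-|m-i|}K_{mi}(Rz)$ converge locally uniformly in $z$, together with all their real partial derivatives. If $m$ does not lie between $i$ and $j$, then $|m-i|+|m-j|>|j-i|$, and the second factor tends to zero in this sense. If $i\le m\le j$, the second factor tends to
$$
\frac{c_m\,z^{m-i}}{c_i\,(m-i)!}\cdot\frac{c_j\,(-z)^{j-m}}{c_m\,(j-m)!}.
$$
The terms with $j\le m\le i$ are the complex conjugates of those with $i\le m\le j$. Comparing with \eqref{eq:flow}, we conclude that
\begin{equation}\label{eq:limit}
F_\eps\longrightarrow2\re G_m,\qquad G_m(z):=q[z]_{mm},
\end{equation}
locally uniformly with all derivatives.

\emph{Step 4 (The vanishing band).} Let $\omega\in\{1,e^{\pi\mathrm i/(4r)}\}$ and $1\le\ell\le4r-1$. By the choice of $Z_\eps$, the real function $t\mapsto F_\eps(1+t\omega)$ vanishes at the $4r$ points $0,\eps,\dots,(4r-1)\eps$. By Rolle's theorem its $\ell$-th derivative has a zero in $[0,4r\eps]$. Now \eqref{eq:limit} gives
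$$
\re\big(\omega^\ell\,G_m^{(\ell)}(1)\big)=0
$$
for both values of $\omega$. Since $e^{\pi\mathrm i\ell/(4r)}$ is not real, $G_m^{(\ell)}(1)=0$. This holds for $0\le m\le N$, and for all other $m$ the polynomial $q[z]_{mm}$ vanishes identically. Lemma \ref{lem:jets} shows that $q[1]_{mn}=0$ whenever $1\le n-m\le4r-1$.

Proposition \ref{prop:uncertainty}, applied with $L=\tau_{\nu-1}$ and $L'=\tau_\nu$, now yields \eqref{eq:growth}.
\end{proof}

\subsection{Putting Everything Together}\label{sec:final}
Let $\mathcal H_r$ be the set of Hermitian matrices of size $N+1$ with at most $r$ negative eigenvalues. It is a closed cone. If $\sigma$ and $\rho$ are positive semidefinite and $\rk\rho\le r$, then $\sigma-\rho\in\mathcal H_r$, because $\sigma-\rho$ is positive semidefinite on the kernel of $\rho$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\{H\in\mathcal H_r:\|H\|_1=1\}$ is compact, so
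$$
c(\mathbf n_1,\dots,\mathbf n_k):=\min_{H\in\mathcal H_r,\ \|H\|_1=1}\ \max_\nu\|P(\mathbf n_\nu,H)\|_1
$$
is a continuous function of the directions. By Theorem \ref{thm:ladder} and \eqref{eq:spin}, it is positive for the directions $\mathbf n(\zeta)$, $\zeta\in Z_\eps$, when $\eps$ is small. Hence $\{c>0\}$ is a nonempty open set.

Fix a tuple in this set and let $\rho,\sigma$ be states. Let $\rho_r$ be the part of $\rho$ which belongs to its $r$ largest eigenvalues. Then $\rho-\rho_r$ is positive semidefinite with trace $\eta_r(\rho)$. Its trace norm and the norms $\|P(\mathbf n_\nu,\rho-\rho_r)\|_1$ are therefore all equal to $\eta_r(\rho)$. Since $\sigma-\rho_r\in\mathcal H_r$, we get
$$
\|\sigma-\rho\|_1\le\|\sigma-\rho_r\|_1+\eta_r(\rho)\le c^{-1}\Big(\max_\nu\|P(\mathbf n_\nu,\sigma-\rho)\|_1+\eta_r(\rho)\Big)+\eta_r(\rho).
$$
This is the assertion with $C=1+c^{-1}$.
\end{proof}

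\begin{proof}[Proof of Theorem \ref{thm:generic}]
Call a tuple of $k$ directions \emph{bad} if there is a nonzero complex matrix $A$, not necessarily Hermitian, with $\rk A\le2r$ and $P(\mathbf n_\nu,A)=0$ for all $\nu$. A tuple which is not bad distinguishes all states of rank at most $r$.

We first show that some tuple is not bad. Take the directions given by Theorem \ref{thm:ladder} with $2r$ in place of $r$, and add arbitrary directions to reach the number $k$. Let $A$ have rank at most $2r$ and vanishing data. The Hermitian matrices $A+A^*$ and $\mathrm i(A-A^*)$ then have vanishing data as well. Their quadratic forms vanish on $\ker A$, which has codimension at most $2r$. So both belong to $\mathcal H_{2r}$, and Theorem \ref{thm:ladder} gives $A=0$.

Next, $\Pi_m(\mathbf n)$ is a polynomial in $\mathbf n\cdot J$ with coefficients independent of $\mathbf n$, by Lagrange interpolation. Thus the conditions on $A$ form a system of homogeneous polynomial equations whose coefficients are polynomials in the coordinates of $\mathbf n_1,\dots,\mathbf n_k$. By the main theorem of elimination theory, such a system has a nonzero complex solution exactly when certain finitely many polynomials in its coefficients vanish. The bad tuples therefore form the common zero set of finitely many real analytic functions on the connected manifold $(\Sph)^k$. These functions are not all identically zero, so this set is closed and has measure zero.
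\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:photon}]
Let $Z=Z_\eps$ be given by Theorem \ref{thm:ladder} for the displacements. Suppose that a state $\sigma$ has the same data as $\rho$. The data at $\zeta=0$ give $\sum_{m\le N}\sigma_{mm}=1$, so $\sigma$ also has at most $N$ photons. Hence $H=\sigma-\rho$ belongs to $\mathcal H_r$ and $P_m(\zeta,H)=0$ for all $\zeta\in Z$ and $m\le N$. It follows that $\sigma=\rho$.

By \eqref{eq:disp}, $e^{|\zeta|^2}P_m(\zeta,A)$ is a polynomial in $\zeta$ and $\bar\zeta$. The second assertion therefore follows from the proof of Theorem \ref{thm:generic}, with $\C^k$ in place of $(\Sph)^k$.
\end{proof}

\appendix
\section{Lower Bounds}\label{app:lower}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
(i) The states of rank exactly $r$ form a manifold of dimension $r(2N+2-r)-1$. Their data depend continuously on the state and lie in an affine space of dimension $kN$. By invariance of domain, injectivity requires $kN\ge r(2N+2-r)-1$. For $r\le N+1$ the right-hand side is at least $r(N+1)-1\ge rN$.

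(ii) We use the familiar instability of phase retrieval for signals with two separated components; see for instance \cite{adgy}. For $0<t<1/k$ each band $\{\mathbf n:|\mathbf n\cdot\mathbf n_\nu|\le t\}$ covers the fraction $t$ of the sphere, so the $k$ bands do not cover it. Letting $t\to1/k$, we find $\mathbf n\in\Sph$ with $|\mathbf n\cdot\mathbf n_\nu|\ge1/k$ for all $\nu$.

Let $v_+$ and $v_-$ be unit eigenvectors of $\mathbf n\cdot J$ with eigenvalues $s$ and $-s$, and let $\rho_\pm$ be the pure states given by $(v_+\pm v_-)/\sqrt2$. Then $\rho_+-\rho_-=v_+v_-^*+v_-v_+^*$. If $\vartheta$ is the angle between $\mathbf n$ and $\mathbf n_\nu$, the spin coherent vectors $v_\pm$ have binomial distributions along $\mathbf n_\nu$:
\begin{align*}
\|\Pi_m(\mathbf n_\nu)v_+\|^2&=\binom Nm\cos^{2m}\frac\vartheta2\,\sin^{2N-2m}\frac\vartheta2,\\
\|\Pi_m(\mathbf n_\nu)v_-\|^2&=\binom Nm\sin^{2m}\frac\vartheta2\,\cos^{2N-2m}\frac\vartheta2 .
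\end{align*}
Consequently
$$
\|P(\mathbf n_\nu,\rho_+-\rho_-)\|_1\le2\sum_{m=0}^N\binom Nm\Big(\cos\frac\vartheta2\,\sin\frac\vartheta2\Big)^N=2\sin^N\vartheta\le2\,(1-k^{-2})^s\le2e^{-s/k^2}.\qedhere
$$
\end{proof}

\end{document}
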